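\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\Dcl}{D_{\mathrm{cl}}}
\newcommand{\Dbd}{D_{\mathrm{bd}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Add}{Add}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On the implications between $C_n(\kappa)$ and $C^s_n(\kappa)$]
{On the implications between $C_n(\kappa)$ and $C^s_n(\kappa)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

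\begin{abstract}
We determine all implications between the principles $C_n(\aleph_2)$ and $C^s_n(\aleph_2)$, $n\le\omega$, of Juh\'asz, Soukup and Szentmikl\'ossy. Every pattern of truth values that respects the trivial implications occurs in a c.c.c.\ extension of $L$, and the true principles may be taken to hold for all projective relations. In particular, it is consistent that $C^s_n(\aleph_2)$ holds for every finite $n$ while $C(\aleph_2)$ fails. This strengthens the answer of Golshani and Shelah to a question of Juh\'asz and Kunen. We also show that the dual principle $\hat C(\kappa)$ implies $C(\kappa)$.
\end{abstract}

\maketitle

\section{Introduction}

The principles $C(\kappa)$ and $C^s(\kappa)$ were isolated by Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS} in order to capture part of the combinatorics of Cohen extensions. They are dichotomies for $\kappa\times\omega$ matrices of subsets of $\omega$, with unbounded and stationary homogeneous sets respectively. Restricting them to intersections of at most $n$ sets gives $C_n(\kappa)$ and $C_n^s(\kappa)$, and we regard the unrestricted principles as the case $n=\omega$. Brendle and Fuchino \cite{BF} studied a stronger principle $HP(\kappa)$, which concerns arbitrary projective relations.

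Juh\'asz and Kunen \cite{JK} left open whether the finite levels differ. Golshani and Shelah \cite[Theorem 5.2]{GS} showed that they do. Given $2<n<\omega$ and a suitable filter $D$ on $\kappa$, they find a cofinality preserving extension in which the version $C^D_m(\kappa)$ relative to $D$ holds for $m<n$ and fails for $m=n$. They add a hypergraph by a long iteration tailored to $D$, and then code it into the reals by a c.c.c.\ forcing. Their Theorem 6.6 asserts the consistency of $C(\kappa)+\neg C^s(\kappa)$. These results do not say whether the finite levels together imply $C(\kappa)$, nor how the two hierarchies can be placed relative to each other.

In this paper we settle both matters. It is trivial that the first level is true, that each level implies the lower ones, and that $C^s_n(\kappa)$ implies $C_n(\kappa)$. Our main result, Theorem \ref{main}, says that there are no other restrictions. If $V=L$, $\kappa$ is the successor of an uncountable regular cardinal and $2\le n_0\le n_1\le\omega+1$, then some c.c.c.\ forcing gives, for all $1\le m\le\omega$,
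\[
C^s_m(\kappa)\iff m<n_0,\qquad\qquad C_m(\kappa)\iff m<n_1 .
\]
Moreover, the true principles hold for all projective relations, and the continuum can be any $\lambda=\lambda^{\aleph_0}\ge\kappa$. The choice $n_0=n_1=\omega$ gives
\[
(\forall m<\omega)\,C_m^s(\kappa)\ +\ \neg C(\kappa).
\]

We keep the c.c.c.\ forcing of \cite{GS}, but construct the hypergraph in the ground model. The construction uses the walks of Todor\v{c}evi\'c \cite{To}. For the level $\omega$ it is related to the closed colorings with which Lambie-Hanson and Rinot \cite{LR} show that the Knaster property is not countably productive. To separate the two hierarchies we use ladders in the style of Hajnal and M\'at\'e \cite{HM}, together with a theorem of Ishiu \cite{Is} on strong club guessing.

Section 2 contains the definitions, and shows that $\hat C^s(\kappa)$ implies $C^s(\kappa)$ and $\hat C(\kappa)$ implies $C(\kappa)$. This answers one direction of a question in \cite[\S2]{JSS}. Section 3 reduces the consistency results to two properties of hypergraphs. In Section 4 we treat the case $n_0=n_1\le\omega$ for a larger class of cardinals, and also consider other filters. The main theorem is proved in Section 5.

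\section{On $C^D_n(\kappa)$ and its projective form}

Throughout, $\kappa$ is regular and uncountable. Filters on $\kappa$ are proper and contain the co-bounded sets, and $D^+$ is the family of sets meeting every member of $D$. We write $\Dbd$ for the co-bounded filter and $\Dcl$ for the club filter. In a generic extension, $D$ denotes the filter generated by $D$. For c.c.c.\ extensions this is consistent with the meaning of $\Dcl$. A real is a subset of $\omega$.

\begin{definition}\label{principles}
Let $1\le n\le\omega$ and let $D$ be a filter on $\kappa$.
\begin{itemize}
\item[(a)] $C^D_n(\kappa)$ states that for every matrix $\langle a_{\alpha,j}:\alpha<\kappa,\ j<\omega\rangle$ of reals and every set $T\subseteq\omega^{<\omega}$ of nonempty sequences of length at most $n$, one of the following holds.
\begin{itemize}
\item[$(\alpha)$] There is $S\in D^+$ such that $\bigcap_{i<|t|}a_{\alpha_i,t(i)}\neq\emptyset$ for all $t\in T$ and all distinct $\alpha_0,\dots,\alpha_{|t|-1}\in S$.
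\item[$(\beta)$] There are $t\in T$ and $S_0,\dots,S_{|t|-1}\in D^+$ such that $\bigcap_{i<|t|}a_{\alpha_i,t(i)}=\emptyset$ for all distinct $\alpha_i\in S_i$.
\end{itemize}
\item[(b)] $\hat C^D_n(\kappa)$ is the same statement, with the intersections required to be finite in $(\alpha)$ and infinite in $(\beta)$.
\item[(c)] $H^D_n(\kappa)$ states that for every sequence $\langle x_\alpha:\alpha<\kappa\rangle$ of reals and every countable family $\cR$ of projective relations on the reals, each of finite positive arity at most $n$, one of the following holds.
\begin{itemize}
\item[$(\alpha)$] There is $S\in D^+$ such that $R(x_{\alpha_0},\dots,x_{\alpha_{k-1}})$ fails for all $k$-ary $R\in\cR$ and all distinct $\alpha_0,\dots,\alpha_{k-1}\in S$.
\item[$(\beta)$] There are a $k$-ary $R\in\cR$ and $S_0,\dots,S_{k-1}\in D^+$ such that $R(x_{\alpha_0},\dots,x_{\alpha_{k-1}})$ holds for all distinct $\alpha_i\in S_i$.
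\end{itemize}
\end{itemize}
We omit the superscript when $D=\Dbd$, replace it by $s$ when $D=\Dcl$, and may omit the subscript $\omega$.
\end{definition}

\begin{remark}\label{trivial}
(a) Each principle implies its lower levels, and the version for $D$ implies the version for $\Dbd$. If $D$ is countably complete, then $H^D_1(\kappa)$ is true.

(b) In \cite[\S5]{GS} the intersections in $C^D_n(\kappa)$ are taken modulo finite sets. This gives an equivalent principle. For one direction replace each entry $a$ by $a\times\omega$, and for the other add the columns $a_{\alpha,j}\setminus k$, $k<\omega$.

(c) $H^D_n(\kappa)$ is a graded form of the principle $HP(\kappa)$ of \cite{BF}. To derive $HP(\kappa)$ for a definable set $A$ from $H^s(\kappa)$, use the relations consisting of the injective $k$-tuples outside $A$, for $1\le k<\omega$.
\end{remark}

\begin{lemma}\label{implications}
$H^D_n(\kappa)\Rightarrow\hat C^D_n(\kappa)\Rightarrow C^D_n(\kappa)$.
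\end{lemma}

\begin{proof}
For the first implication, code each row of the matrix by a real, as in \cite{BF}. For the second, let $\langle a_{\alpha,j}\rangle$ and $T$ be given. For $t\in T$ of length $k$ and $i<k$, let $b_{\alpha,(t,i)}$ be the set of all tuples $(l,s_0,\dots,s_{k-1})$ such that
\[
l<\omega,\qquad s_0,\dots,s_{k-1}\subseteq l,\qquad \bigcap_{j<k}s_j=\emptyset,\qquad s_i=a_{\alpha,t(i)}\cap l .
\]
The set $\bigcap_{i<k}b_{\alpha_i,(t,i)}$ has one element for each $l$ with $l\cap\bigcap_{i<k}a_{\alpha_i,t(i)}=\emptyset$, and no other elements. So it is infinite exactly when $\bigcap_{i<k}a_{\alpha_i,t(i)}$ is empty. Code the tuples and the pairs $(t,i)$ by natural numbers, and apply $\hat C^D_n(\kappa)$ to the new matrix and the sequences $\langle(t,0),\dots,(t,|t|-1)\rangle$, $t\in T$.
\end{proof}

\section{On the forcing notion $\QQ_{\lambda,\cA}$}

A \emph{hypergraph} is a family $\cA$ of finite subsets of $\kappa$, called edges, each with at least two elements. In this section we fix a hypergraph $\cA$ and a cardinal $\lambda\geq\kappa$, and we assume $2^{\aleph_0}<\kappa$.

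\begin{definition}\label{free}
Let $1\le n\le\omega$.
\begin{itemize}
\item[(a)] A sequence $\langle w_\alpha:\alpha\in S\rangle$ is \emph{$n$-free} for $\cA$ if it is a $\Delta$-system and, for every finite $I\subseteq S$ with $|I|\le n$, each edge included in $\bigcup_{\alpha\in I}w_\alpha$ is included in a single $w_\alpha$, $\alpha\in I$.
\item[(b)] $\cA$ is \emph{$(D,n)$-free} if for every sequence $\langle b_\alpha:\alpha<\kappa\rangle$ of countable subsets of $\kappa$ there are $S\in D^+$ and an $n$-free sequence $\langle w_\alpha:\alpha\in S\rangle$ of countable subsets of $\kappa$ with $b_\alpha\subseteq w_\alpha$.
\item[(c)] $\cA$ is \emph{$(D,n)$-dense} if every member of $D^+$ includes an edge of size at most $n$.
\end{itemize}
\end{definition}

The following forcing is taken from \cite[\S5.3]{GS}. Lemmas \ref{positive} and \ref{negative} below are strengthened forms of the two criteria given there.

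\begin{definition}
A condition $p\in\QQ=\QQ_{\lambda,\cA}$ consists of a number $\hgt(p)<\omega$ and a function, also denoted by $p$, from a finite subset of $\lambda$ to ${}^{\hgt(p)}2$. We put $q\le p$ if
\begin{itemize}
\item[(1)] $\hgt(q)\ge\hgt(p)$, $\dom(q)\supseteq\dom(p)$, and $q(\xi)$ extends $p(\xi)$ for all $\xi\in\dom(p)$;
\item[(2)] for every edge $u\subseteq\dom(p)$ and every $l\in[\hgt(p),\hgt(q))$ there is $\xi\in u$ with $q(\xi)(l)=0$.
\end{itemize}
For $w\subseteq\lambda$ let $\QQ_w=\{p:\dom(p)\subseteq w\}$. The restriction $p\rest w$ has the same height as $p$. For a generic filter $G$ let $G_w=G\cap\QQ_w$, and let $a_\xi$ be the set of all $l$ such that $p(\xi)(l)=1$ for some $p\in G$.
\end{definition}

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] If finitely many conditions have the same height and agree on the intersections of their domains, then their union extends all of them. In particular, $\QQ$ is c.c.c.
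\item[(b)] If $q\in\QQ_w$ extends $p\rest w$, then $q$ is compatible with $p$. Moreover, $\QQ_w$ is a complete suborder of $\QQ$.
\item[(c)] The reals $a_\xi$ are distinct, and $\bigcap_{\xi\in u}a_\xi$ is finite for every edge $u$. If $\lambda^{\aleph_0}=\lambda$, then $\QQ$ forces $2^{\aleph_0}=\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first assertion is immediate, and the second follows by the $\Delta$-system lemma.

(b) Extend the sequences $p(\xi)$, $\xi\in\dom(p)\setminus w$, by zeros to length $\hgt(q)$, and adjoin them to $q$. The result extends $q$. It also extends $p$, since an edge in $\dom(p)$ either lies in $w$ or contains one of these coordinates. Finally, if $r$ extends two members of $\QQ_w$, then so does $r\rest w$.

(c) We can always enlarge the domain of a condition. Since edges have at least two elements, we can also add a level which has a single $1$ at a prescribed coordinate. Hence the $a_\xi$ are distinct. A condition $p$ with $u\subseteq\dom(p)$ forces $\bigcap_{\xi\in u}a_\xi\subseteq\hgt(p)$. The last assertion follows by counting nice names.
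\end{proof}

The forcing $\QQ$ need not have enough automorphisms for a symmetry argument about projective statements. We use instead a familiar absoluteness argument for directed unions of Cohen extensions. Projective formulas are built from arithmetical ones by negation and existential quantification over reals. For such a formula $\varphi$, let $\varphi^*(\bar x)$ say that the Cohen forcing $\Add(\omega,\omega_1)$ forces $\varphi(\bar x)$.

\begin{lemma}\label{absolute}
Let $G$ be $\QQ$-generic, let $w\in V$ be a countable subset of $\lambda$, and let $\bar x$ be a tuple of reals in $V[G_w]$. Then
\[
V[G]\models\varphi(\bar x)\iff V[G_w]\models\varphi^*(\bar x).
\]
\end{lemma}

\begin{proof}
First observe that every real $y\in V[G]$ lies in some $V[G_v]$, where $v\supseteq w$ is a countable set in $V$ and $V[G_v]$ is an extension of $V[G_w]$ by a Cohen real. Indeed, $V[G_w]$ has fewer than $\kappa$ reals, so some $a_\xi$ is not in it. Let $v\supseteq w\cup\{\xi\}$ support a nice name for $y$. Then $V[G_v]$ is a proper extension of $V[G_w]$ by a countable forcing, and so is a Cohen extension.

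We now use induction on $\varphi$, for all $w$ at once. Arithmetical formulas are absolute, and the step for negation follows from the homogeneity of $\Add(\omega,\omega_1)$.

Let $\varphi=\exists y\,\psi$. A real added by $\Add(\omega,\omega_1)$ is added by a countably infinite set of coordinates, and the remaining coordinates again give $\Add(\omega,\omega_1)$. So $\varphi^*(\bar x)$ holds if and only if adding one Cohen real forces $\exists y\,\psi^*(\bar x,y)$. By homogeneity, the latter statement holds in all extensions by a Cohen real or in none of them. Thus, for each $v$ as above,
\[
V[G_w]\models\varphi^*(\bar x)\iff V[G_v]\models\exists y\,\psi^*(\bar x,y).
\]
By the induction hypothesis, the right side says that $V[G]\models\psi(\bar x,y)$ for some $y\in V[G_v]$. The initial observation completes the proof.
\end{proof}

The next proof follows the method of isomorphic names of \cite{JSS} and \cite{GS}.

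\begin{lemma}\label{positive}
If $D$ is $\kappa$-complete and $\cA$ is $(D,n)$-free, then $\QQ$ forces $H^D_n(\kappa)$.
\end{lemma}

\begin{proof}
Let $G$ be generic, and let $\langle x_\alpha:\alpha<\kappa\rangle$ and $\cR$ be given in $V[G]$. Choose one real $z$ from which every member of $\cR$ is projectively definable. In $V$, fix nice names $\dot z$ and $\langle\dot x_\alpha:\alpha<\kappa\rangle$, and countably infinite sets $b_\alpha\subseteq\lambda$ such that $\dot x_\alpha$ and $\dot z$ are $\QQ_{b_\alpha}$-names.

There are $S\in D^+$ and an $n$-free sequence $\langle w_\alpha:\alpha\in S\rangle$ of countable sets with $b_\alpha\subseteq w_\alpha\subseteq\lambda$. To see this, fix an injection $\iota$ of $(\bigcup_\alpha b_\alpha)\setminus\kappa$ into $\kappa$. Apply Definition \ref{free}(b) to the sets $(b_\alpha\cap\kappa)\cup\iota[b_\alpha\setminus\kappa]$, obtaining sets $w'_\alpha$, and put $w_\alpha=w'_\alpha\cup\iota^{-1}[w'_\alpha]$. Let $w^*$ be the root. Note that $\dot z$ is a $\QQ_{w^*}$-name.

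Fix bijections $e_\alpha:\omega\to w_\alpha$. There are at most $2^{\aleph_0}<\kappa$ possibilities for the map $e_\alpha^{-1}\rest w^*$ together with the pullbacks under $e_\alpha$ of $\dot x_\alpha$ and of the edges included in $w_\alpha$. After shrinking $S$ in $V$, we may therefore assume that for all $\alpha,\beta\in S$ the map $\pi_{\alpha,\beta}=e_\beta\circ e_\alpha^{-1}$ fixes $w^*$ pointwise, preserves edges in both directions, and sends $\dot x_\alpha$ to $\dot x_\beta$.

Work in $V[G]$, where $S$ is still in $D^+$. Suppose that $S$ does not witness $(\alpha)$. Then $R(x_{\alpha_0},\dots,x_{\alpha_{k-1}})$ holds for some $R\in\cR$ and some distinct $\alpha_i\in S$, where $k\le n$. Let $\varphi$ define $R$ from $z$, and let $w=\bigcup_{i<k}w_{\alpha_i}$. By Lemma \ref{absolute} there is $p\in G_w$ with
\[
p\Vdash_{\QQ_w}\varphi^*(\dot x_{\alpha_0},\dots,\dot x_{\alpha_{k-1}},\dot z).
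\]
For $i<k$ and $\beta\in S$ put
\[
p_{i,\beta}=\pi_{\alpha_i,\beta}(p\rest w_{\alpha_i}),\qquad S_i=\{\beta\in S:p_{i,\beta}\in G\}.
\]

\begin{claim}
Each $S_i$ belongs to $D^+$.
\end{claim}

\begin{proof}
Let $E\in D\cap V$ and $r\le p$. Since $S\cap E$ is infinite, it contains some $\beta$ with $w_\beta\cap\dom(r)\subseteq w^*$. For $v=w^*\cup\dom(r)$ we have $r\le p\rest w^*=p_{i,\beta}\rest v$. So $r$ is compatible with $p_{i,\beta}$ by Lemma \ref{basic}(b). By genericity, $S_i$ meets $E$.
\end{proof}

Let $\beta_i\in S_i$ be distinct, and let $w'=\bigcup_{i<k}w_{\beta_i}$. The map $\pi=\bigcup_{i<k}\pi_{\alpha_i,\beta_i}$ is a bijection from $w$ to $w'$. By $n$-freeness it preserves edges in both directions. So it induces an isomorphism of $\QQ_w$ with $\QQ_{w'}$, and
\[
\pi(p)\Vdash_{\QQ_{w'}}\varphi^*(\dot x_{\beta_0},\dots,\dot x_{\beta_{k-1}},\dot z).
\]
Let $r\in G$ extend all the conditions $p_{i,\beta_i}=\pi(p)\rest w_{\beta_i}$. Every edge in $\dom(\pi(p))$ lies in a single $w_{\beta_i}$, so $r\le\pi(p)$. Hence $\pi(p)\in G_{w'}$, and Lemma \ref{absolute} gives $R(x_{\beta_0},\dots,x_{\beta_{k-1}})$. Thus $(\beta)$ holds.
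\end{proof}

\begin{lemma}\label{negative}
If $D\in\{\Dbd,\Dcl\}$ and $\cA$ is $(D,n)$-dense, then $\QQ$ forces $\neg C^D_n(\kappa)$.
\end{lemma}

\begin{proof}
Put $a_{\alpha,j}=a_\alpha\setminus j$ for $\alpha<\kappa$, and let $T$ consist of the nonempty finite constant sequences of length at most $n$.

Suppose $p$ forces that $\dot S$ witnesses $(\alpha)$. The set $X$ of those $\alpha$ for which some $p_\alpha\le p$ forces $\alpha\in\dot S$ belongs to $D^+$. Shrink $X$, keeping it in $D^+$, so that the $p_\alpha$ have the same height, their domains form a $\Delta$-system, and they agree on the root. For $\Dcl$ this is done by applying Fodor's lemma to the finite sets $\dom(p_\alpha)\cap\alpha$, which works on any stationary set. Let $u\subseteq X$ be an edge of size at most $n$. The union of the $p_\alpha$, $\alpha\in u$, forces $u\subseteq\dot S$. But $\bigcap_{\alpha\in u}a_{\alpha,j}$ is empty for large $j$, by Lemma \ref{basic}(c). This is a contradiction.

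Now suppose $p$ forces that $\langle j,\dots,j\rangle$ and $\dot S_0,\dots,\dot S_{k-1}$ witness $(\beta)$. For each $\zeta<\kappa$ choose $p_\zeta\le p$ of height at least $j$ and ordinals $\alpha_{\zeta,i}\in\dom(p_\zeta)\setminus\zeta$, such that $p_\zeta$ forces $\alpha_{\zeta,i}\in\dot S_i$ for all $i<k$. On an unbounded set of $\zeta$, the $p_\zeta$ have the same height $l$, their domains form a $\Delta$-system, they agree on the root, and no $\alpha_{\zeta,i}$ is in the root.

Take distinct $\zeta_0,\dots,\zeta_{k-1}$ from this set and put $\alpha_i=\alpha_{\zeta_i,i}$. These ordinals are distinct. Let $q$ be obtained from $\bigcup_{i<k}p_{\zeta_i}$ by adding one level, with $q(\xi)(l)=1$ exactly for $\xi\in\{\alpha_0,\dots,\alpha_{k-1}\}$. Each $\dom(p_{\zeta_i})$ contains only one of these ordinals, so $q\le p_{\zeta_i}$ for all $i$. Then $q$ forces $\alpha_i\in\dot S_i$ for all $i$, and also $l\in\bigcap_{i<k}a_{\alpha_i,j}$. This is again a contradiction.
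\end{proof}

\section{On the Juh\'asz--Kunen question and its limit case}

A set $S^*\subseteq\kappa$ is non-reflecting if every $\beta<\kappa$ of uncountable cofinality has a club disjoint from $S^*$.

\begin{theorem}\label{diagonal}
Assume:
\begin{itemize}
\item[(1)] $|\alpha|^{\aleph_0}<\kappa$ for all $\alpha<\kappa$, and $\lambda=\lambda^{\aleph_0}\ge\kappa$;
\item[(2)] $S^*\subseteq\kappa$ is a non-reflecting stationary set of ordinals of uncountable cofinality, and $\diamondsuit(S^*)$ holds;
\item[(3)] $2\le n\le\omega$.
\end{itemize}
Then there is a c.c.c.\ extension in which $2^{\aleph_0}=\lambda$, $H^s_m(\kappa)$ holds for all $m<n$, and $C_n(\kappa)$ fails.
\end{theorem}

We assume (1) and (2) until the end of Subsection 4.3. In Subsection 4.1 we fix the combinatorial data. In Subsection 4.2 we define a class of hypergraphs and prove that they are free. In Subsection 4.3 we find a dense one among them.

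\subsection{Walks and guesses}

The following is a standard property of walks on ordinals \cite{To}.

\begin{lemma}\label{walk}
There are finite sets $F(\alpha,\beta)\subseteq S^*\cap(\alpha,\beta]$, for $\alpha\le\beta<\kappa$, such that if $\gamma\in S^*$ and $\gamma\le\beta$, then $\gamma\in F(\alpha,\beta)$ for all sufficiently large $\alpha<\gamma$.
\end{lemma}

\begin{proof}
Let $c_{\beta+1}=\{\beta\}$. For limit $\beta$, let $c_\beta$ be a closed cofinal subset of $\beta$ with no limit point in $S^*\cap\beta$. Put $F(\alpha,\alpha)=\emptyset$ and, for $\alpha<\beta$,
\[
F(\alpha,\beta)=(\{\beta\}\cap S^*)\cup F(\alpha,\min(c_\beta\setminus\alpha)).
\]
Fix $\gamma\in S^*$ and use induction on $\beta\ge\gamma$. The case $\beta=\gamma$ is clear. If $\beta>\gamma$, then $c_\beta\cap\gamma$ is bounded in $\gamma$. So for all large $\alpha<\gamma$ we have $\min(c_\beta\setminus\alpha)=\min(c_\beta\setminus\gamma)\in[\gamma,\beta)$, and the induction hypothesis applies.
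\end{proof}

Call a subset of $\kappa$ a \emph{target} if it has order type $\omega_1\cdot\omega$. Since $\diamondsuit(S^*)$ implies $|H(\kappa)|=\kappa$, the usual coding gives a diamond sequence for functions from $\kappa$ to $H(\kappa)$. We may therefore fix, for each $\gamma\in S^*$, a function $h_\gamma:\gamma\to[\kappa]^{\le\aleph_0}$, a number $m_\gamma<\omega$ and a target $Y_\gamma$ with the following property. For every $h:\kappa\to[\kappa]^{\le\aleph_0}$, every $m<\omega$ and every target $Y$,
\begin{equation}\label{guess}
\{\gamma\in S^*:h_\gamma=h\rest\gamma,\ m_\gamma=m,\ Y_\gamma=Y\}\text{ is stationary.}
\end{equation}

\subsection{On the hypergraph of a scheme}

\begin{definition}
A \emph{scheme} is a function $\cY$ assigning to each pair $\alpha<\beta<\kappa$ a finite, possibly empty, set $\cY(\alpha,\beta)$ of targets included in $\alpha$. It \emph{catches} $X\subseteq\kappa$ if there are $\alpha<\beta$ in $X$ and $Y\in\cY(\alpha,\beta)$ with $Y\subseteq X$.
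\end{definition}

Given a scheme $\cY$ and $2\le n\le\omega$, we define a hypergraph $\cA(\cY,n)$. It has one edge for each triple $(\alpha,\beta,Y)$ with $Y\in\cY(\alpha,\beta)$. Put
\[
l=\begin{cases}
n&\text{if }n<\omega,\\
2+\max(\{0\}\cup\{m_\gamma:\gamma\in F(\alpha,\beta)\})&\text{if }n=\omega.
\end{cases}
\]
The edge is a set $\{\xi_0<\dots<\xi_{l-1}\}$ such that $\xi_{l-1}=\beta$, $\xi_{l-2}=\alpha$, $\xi_i\in Y$ for $i<l-2$, and
\begin{equation}\label{sparse}
\xi_i\notin h_\gamma(\xi_j)\qquad\text{whenever } i<j\le l-2\text{ and }\gamma\in F(\alpha,\beta).
\end{equation}
To find it, split $Y$ into $\omega$ consecutive intervals of type $\omega_1$, and choose $\xi_i$ from the $i$-th interval by downward recursion on $i$. At each step only countably many values are excluded.

If $\cY$ catches $X$, then $X$ includes an edge of $\cA(\cY,n)$, and this edge has size at most $n$.

The \emph{top pair} of an edge consists of its two largest elements. A set is \emph{closed} for a hypergraph if it includes every edge whose top pair it includes. In a finite union of hypergraphs of the form $\cA(\cY,n)$, each pair is the top pair of only finitely many edges. Hence every countable set is included in a countable closed set.

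\begin{lemma}\label{key}
Let $1\le m<\omega$, and let $\cA$ be a finite, possibly empty, union of hypergraphs of the form $\cA(\cY,n)$ with $n>m$. Let $\langle w_\alpha:\alpha<\kappa\rangle$ be a sequence of countable subsets of $\kappa$ which are closed for $\cA$. Then $\langle w_\alpha:\alpha\in S\rangle$ is $m$-free for $\cA$ for some stationary $S$.
\end{lemma}

\begin{proof}
Let $E$ be the club of all limit $\gamma$ such that $w_\delta\subseteq\gamma$ for all $\delta<\gamma$. For $\delta\in E$, call $w_\delta\setminus\delta$ the \emph{petal} of $\delta$. The petals are disjoint, and are ordered in the same way as their indices. Define $h(\xi)=w_\delta$ if $\xi$ is in the petal of $\delta\in E$, and $h(\xi)=\emptyset$ if $\xi$ is in no petal. By \eqref{guess}, the set
\[
S_0=\{\gamma\in S^*\cap E:h_\gamma=h\rest\gamma,\ m_\gamma=m\}
\]
is stationary. Each $\gamma\in S_0$ has uncountable cofinality. So by Lemma \ref{walk} there is $\varepsilon_\gamma<\gamma$ such that $w_\gamma\cap\gamma\subseteq\varepsilon_\gamma$ and
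\begin{equation}\label{through}
\gamma\in F(\alpha,\beta)\qquad\text{for all }\alpha\in[\varepsilon_\gamma,\gamma)\text{ and }\beta\in w_\gamma\setminus\gamma .
\end{equation}
By Fodor's lemma and assumption (1), there is a stationary $S\subseteq S_0$ on which $\varepsilon_\gamma=\varepsilon$ and $w_\gamma\cap\gamma=w^*$ are constant. Then $\langle w_\gamma:\gamma\in S\rangle$ is a $\Delta$-system with root $w^*\subseteq\varepsilon<\min S$.

Let $I\subseteq S$ be finite. Suppose that an edge $u$ is included in $\bigcup_{\gamma\in I}w_\gamma$ but in no single $w_\gamma$, $\gamma\in I$. We must show that $|I|>m$.

Let $\alpha<\beta$ be the top pair of $u$. By closedness, no $w_\gamma$ with $\gamma\in I$ contains both $\alpha$ and $\beta$. In particular neither of them is in $w^*$. So there are $\delta<\gamma$ in $I$ such that $\alpha$ is in the petal of $\delta$ and $\beta$ is in the petal of $\gamma$. Then $\varepsilon<\delta\le\alpha<\gamma$, and \eqref{through} gives $\gamma\in F(\alpha,\beta)$.

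It follows that $|u|>m$. This is clear if $u$ comes from $\cA(\cY,n)$ with $n$ finite, and for $n=\omega$ it holds because $m_\gamma=m$. It also follows, from \eqref{sparse} and $h_\gamma=h\rest\gamma$, that
\[
\xi\notin h(\zeta)\qquad\text{for all }\xi<\zeta\text{ in }u\setminus\{\beta\}.
\]
Since $w^*\subseteq w_\delta=h(\alpha)$, the edge $u$ is disjoint from $w^*$. By the definition of $h$, no two elements of $u\setminus\{\beta\}$ lie in the same petal. None of them lies in the petal of $\gamma$, as they are all below $\gamma$. So the elements of $u$ lie in the petals of distinct members of $I$, and $|I|\ge|u|>m$.
\end{proof}

\subsection{Proof of Theorem \ref{diagonal}}

Define a scheme by
\[
\cY_1(\alpha,\beta)=\{Y_\gamma:\gamma\in F(\alpha,\beta),\ Y_\gamma\subseteq\alpha\}.
\]

\begin{lemma}\label{catchall}
$\cY_1$ catches every unbounded subset of $\kappa$.
\end{lemma}

\begin{proof}
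Let $X$ be unbounded and let $Y\subseteq X$ be a target. By \eqref{guess} there is a limit point $\gamma\in S^*$ of $X$ with $\gamma>\sup Y$ and $Y_\gamma=Y$. Pick $\beta\in X\setminus\gamma$. For all large $\alpha\in X\cap\gamma$ we have $Y\subseteq\alpha$ and $\gamma\in F(\alpha,\beta)$, so $Y\in\cY_1(\alpha,\beta)$.
\end{proof}

The hypergraph $\cA=\cA(\cY_1,n)$ is $(\Dbd,n)$-dense by Lemma \ref{catchall}. It is $(\Dcl,m)$-free for all $m<n$ by Lemma \ref{key}. By Lemmas \ref{basic}, \ref{positive} and \ref{negative}, the forcing $\QQ_{\lambda,\cA}$ is as required. \qed

\begin{corollary}\label{allkappa}
If $\kappa^{<\kappa}=\kappa$ and assumptions {\rm(1)} and {\rm(3)} of Theorem \ref{diagonal} hold, then its conclusion holds in a cofinality preserving extension. Under GCH this applies to every regular $\kappa\ge\aleph_2$ which is not the successor of a cardinal of countable cofinality.
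\end{corollary}

\begin{proof}
We obtain (2) by the standard forcing with initial segments. A condition consists of an ordinal $\gamma<\kappa$, a non-reflecting set $s\subseteq\gamma+1$ of ordinals of cofinality $\omega_1$, and sets $d_\delta\subseteq\delta$ for $\delta\in s$. The order is end-extension. This forcing has size $\kappa$. It is $\kappa$-strategically closed: the second player keeps the top points of her conditions out of $s$, and takes suprema at limit stages. So it preserves cofinalities and (1).

Given names for a club and for a subset of $\kappa$, follow this strategy for $\omega_1$ steps, deciding elements of the club and initial segments of the set. Then put the supremum $\delta$ of the top points into $s$, and let $d_\delta$ be the decided set. This shows that the generic set is stationary and carries a diamond sequence. Now apply Theorem \ref{diagonal}.
\end{proof}

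\subsection{On other filters}

For successor cardinals and finite $n$, a different hypergraph works for all filters at once and needs no diamond. Under GCH, the next theorem contains the successor case of \cite[Theorem 5.2]{GS}, by Remark \ref{trivial} and Lemma \ref{implications}. Its proof uses convergent sequences, in the manner of the Kunen line \cite{JKR}.

\begin{theorem}\label{filters}
Assume $\kappa=\mu^+=2^\mu$, $2^{<\mu}=\mu$, $\cf(\mu)>\omega$ and $2\le n<\omega$. Then there is a c.c.c.\ extension in which $C_n(\kappa)$ fails, while $H^D_{n-1}(\kappa)$ holds for every $D\in V$ with the following property in $V$: $D$ is a $\kappa$-complete filter, and every $\kappa$-sequence of countable sets has a $\Delta$-subsystem indexed by a member of $D^+$.
\end{theorem}

\begin{proof}
Fix distinct $y_\alpha\in{}^\mu2$ for $\alpha<\kappa$. For $i<\mu$ write $\alpha\sim_i\beta$ if $y_\alpha\rest i=y_\beta\rest i$. These relations have at most $\mu$ classes in total. Enumerate $[\kappa]^{\le\mu}$ as $\langle B_j:j<\kappa\rangle$, and fix injections $i_\beta:\beta\to\mu$ for $\beta<\kappa$.

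Call $j<\beta$ \emph{relevant} to $\beta$ if $B_j\subseteq\beta$ and, for each $i<\mu$, the $\sim_i$-class of $\beta$ meets $B_j$ in an infinite set. For each such $j$ and $\beta$, let $i=i_\beta(j)$ and put into $\cA$ one edge consisting of $\beta$ and $n-1$ elements of $B_j$ from the $\sim_i$-class of $\beta$. We say that this edge has index $i$.

Let $X$ be unbounded. Choose $B_j\subseteq X$ containing infinitely many points of each class which meets $X$ in an infinite set. At most $\mu$ points of $X$ lie in a class which meets $X$ in a finite set. So $j$ is relevant to all large $\beta\in X$, and $\cA$ is $(\Dbd,n)$-dense.

Now let $D$ be as in the statement, and let $\langle w_\alpha:\alpha<\kappa\rangle$ be a sequence of countable subsets of $\kappa$. Choose $S\in D^+$ on which it is a $\Delta$-system, with root $w^*$. Since $\cf(\mu)>\omega$, we can shrink $S$ so that, for a single $i^*<\mu$, no $w_\alpha$ with $\alpha\in S$ has two distinct $\sim_{i^*}$-equivalent points. An edge of index at least $i^*$ then cannot be covered by $n-1$ of these sets.

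For $\alpha\in S$, let $f(\alpha)$ be the set of $\alpha'\in S\setminus\{\alpha\}$ such that $w_{\alpha'}\setminus w^*$ meets an edge of index less than $i^*$ whose maximum is in $w_\alpha$. Then $|f(\alpha)|\le\theta$, where $\theta=|i^*|+\aleph_0<\mu$. Fodor's theorem on set mappings \cite{Fo} says that, for such an $f$, the set $S$ is a union of $\theta^+$ sets $S'$ satisfying $f(\alpha)\cap S'=\emptyset$ for all $\alpha\in S'$. One of these sets $S'$ is in $D^+$. If an edge of index less than $i^*$ is included in $\bigcup_{\alpha\in S'}w_\alpha$ and its maximum is in $w_\alpha$, $\alpha\in S'$, then it is included in $w_\alpha$.

Thus $\cA$ is $(D,n-1)$-free. As $2^{\aleph_0}\le\mu$, Lemmas \ref{positive} and \ref{negative} apply to $\QQ_{\kappa,\cA}$.
\end{proof}

\section{On $C^s_n(\kappa)$ versus $C_m(\kappa)$}

We now show that the two hierarchies can be stopped at any two levels allowed by Remark \ref{trivial}(a).

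\begin{theorem}\label{main}
Assume:
\begin{itemize}
\item[(1)] $V=L$;
\item[(2)] $\kappa=\mu^+$ for an uncountable regular $\mu$, and $\lambda=\lambda^{\aleph_0}\ge\kappa$;
\item[(3)] $2\le n_0\le n_1\le\omega+1$.
\end{itemize}
Then there is a c.c.c.\ extension in which $2^{\aleph_0}=\lambda$ and, for all $1\le m\le\omega$,
\begin{align*}
H^s_m(\kappa)\iff\hat C^s_m(\kappa)\iff C^s_m(\kappa)&\iff m<n_0,\\
H_m(\kappa)\iff\hat C_m(\kappa)\iff C_m(\kappa)&\iff m<n_1.
\end{align*}
\end{theorem}

Let $S^*=\{\gamma<\kappa:\cf(\gamma)=\mu\}$. This is a non-reflecting stationary set. We use the following consequences of $V=L$.
\begin{itemize}
\item[(i)] GCH and $\diamondsuit(S^*)$ hold. So Subsections 4.1--4.3 apply to $S^*$.
\item[(ii)] $\diamondsuit^*_\kappa$ holds. That is, there are families $\mathcal D_\gamma\subseteq\mathcal P(\gamma)$ of size at most $\mu$ such that, for every $X\subseteq\kappa$, we have $X\cap\gamma\in\mathcal D_\gamma$ for club many $\gamma$.
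\item[(iii)] There is a strong club guessing sequence on $\kappa$. That is, there are cofinal sets $g_\beta\subseteq\beta$, for limit $\beta<\kappa$, such that for every club $E\subseteq\kappa$, the set $g_\beta\setminus E$ is bounded in $\beta$ for club many $\beta$.
\end{itemize}
The diamond principles in (i) and (ii) are due to Jensen; see \cite{De}. Ishiu \cite{Is} proved that in $L$, (iii) holds for every uncountable regular cardinal which is not ineffable; see also \cite[Theorem 3.4]{Ri}. Passing to cofinal subsets, we assume that $g_\beta$ has order type $\cf(\beta)$.

We need a scheme which catches every stationary set, but whose edges can be avoided on unbounded sets. The hypergraph of \cite[Lemma 6.5]{GS} is dense within a fixed stationary set of ordinals of uncountable cofinality. Here we must also deal with stationary sets of ordinals of small cofinality, and this is the purpose of (iii).

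\subsection{Small sets meeting clubs}

The iteration of clubs in the next proof is of the kind used by Gitik and Shelah \cite{GiSh}.

\begin{lemma}\label{small}
There are sets $Z_\beta\subseteq S^*\cap(\beta+1)$ of size less than $\mu$, for $\beta<\kappa$, such that for every club $E\subseteq\kappa$ we have $Z_\beta\cap E\neq\emptyset$ for club many $\beta$.
\end{lemma}

\begin{proof}
Define $Z_\beta$ by recursion. Put $Z_\beta=\{\beta\}$ for $\beta\in S^*$, put $Z_\beta=\bigcup_{\gamma\in g_\beta}Z_\gamma$ for the other limit ordinals $\beta$, and put $Z_\beta=\emptyset$ in the remaining cases. Since $\mu$ is regular, $|Z_\beta|<\mu$.

Given $E$, define a decreasing sequence of clubs $\langle E_i:i\le\mu\rangle$. Let $E_0$ be the set of limit ordinals in $E$, and take intersections at limit stages. By (iii), choose $E_{i+1}\subseteq E_i$ so that $g_\beta\cap E_i\neq\emptyset$ for all $\beta\in E_{i+1}$.

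We show by induction on $\beta\in E_\mu$ that $Z_\beta$ meets $E$. If $\beta\in S^*$, then $\beta\in Z_\beta\cap E$. Otherwise $|g_\beta|<\mu$, and $g_\beta$ meets $E_i$ for every $i<\mu$. Since the $E_i$ decrease and $\mu$ is regular, there is $\gamma\in g_\beta\cap E_\mu$. Then $Z_\gamma\subseteq Z_\beta$, and $Z_\gamma$ meets $E$ by the induction hypothesis.
\end{proof}

\subsection{A scheme for stationary sets}

Let $\gamma\in S^*$, and consider those members of $\mathcal D_\gamma$ which are cofinal in $\gamma$ and have order type greater than $\omega_1\cdot\omega$. If there are none, put $A_\gamma=\emptyset$. Otherwise list them as $\langle X_{\gamma,i}:i<\mu\rangle$, with each one appearing $\mu$ times. Let $Y_{\gamma,i}$ be the initial segment of $X_{\gamma,i}$ of type $\omega_1\cdot\omega$. Choose a strictly increasing sequence $\langle\alpha_{\gamma,i}:i<\mu\rangle$, cofinal in $\gamma$, such that $\alpha_{\gamma,i}\in X_{\gamma,i}$ and $Y_{\gamma,i}\subseteq\alpha_{\gamma,i}$. Let $A_\gamma$ be its range. In either case,
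\begin{equation}\label{ladder}
|A_\gamma\cap\delta|<\mu\qquad\text{for all }\delta<\gamma .
\end{equation}

Define a scheme $\cY_0$ as follows. If $\alpha<\beta$, the set $Z_\beta$ has a least element $\gamma$ above $\alpha$, and $\alpha=\alpha_{\gamma,i}$ for some $i$, then put $\cY_0(\alpha,\beta)=\{Y_{\gamma,i}\}$. In all other cases put $\cY_0(\alpha,\beta)=\emptyset$.

\begin{lemma}\label{catchstat}
$\cY_0$ catches every stationary subset of $\kappa$.
\end{lemma}

\begin{proof}
Let $X$ be stationary. Let $E$ be a club of ordinals $\gamma$ such that $X\cap\gamma$ belongs to $\mathcal D_\gamma$, is cofinal in $\gamma$, and has order type greater than $\omega_1\cdot\omega$. By Lemma \ref{small} there are $\beta\in X$ and $\gamma\in Z_\beta\cap E$. As $|Z_\beta|<\mu=\cf(\gamma)$, the set $Z_\beta\cap\gamma$ is bounded in $\gamma$. Choose $i$ such that $X_{\gamma,i}=X\cap\gamma$ and $\alpha=\alpha_{\gamma,i}$ is above $Z_\beta\cap\gamma$. Then $\alpha<\beta$ are in $X$, $\cY_0(\alpha,\beta)=\{Y_{\gamma,i}\}$, and $Y_{\gamma,i}\subseteq X$.
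\end{proof}

\begin{lemma}\label{thin}
Let $2\le n\le\omega$ and let $X\subseteq\kappa$ be unbounded. Let $\langle w_\zeta:\zeta\in X\rangle$ be a sequence of countable subsets of $\kappa$ which are closed for $\cA(\cY_0,n)$. Then $\langle w_\zeta:\zeta\in S\rangle$ is $\omega$-free for $\cA(\cY_0,n)$ for some unbounded $S\subseteq X$.
\end{lemma}

\begin{proof}
The sets $W_\zeta=w_\zeta\cup\bigcup_{\beta\in w_\zeta}Z_\beta$ have size less than $\mu$. Since $\mu^{<\mu}=\mu$, we may shrink $X$ so that they form a $\Delta$-system with root $W^*$, and so that $w_\zeta\cap W^*=w^*$ is constant. The $w_\zeta$ then form a $\Delta$-system with root $w^*$. Fix $\rho<\kappa$ with $W^*\subseteq\rho$.

For each $\delta\in S^*$ above $\rho$, choose $\zeta(\delta)\in X\setminus\delta$ with $W_{\zeta(\delta)}\cap(\delta+1)=W^*$, and put
\[
N_\delta=\{\alpha<\delta:\cY_0(\alpha,\beta)\neq\emptyset\text{ for some }\beta\in w_{\zeta(\delta)}\setminus(\alpha+1)\}.
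\]
Each element of $N_\delta$ belongs to $A_\gamma$ for some $\gamma\in W_{\zeta(\delta)}\cap S^*$. Such a $\gamma$ is either below $\rho$ or above $\delta$. By \eqref{ladder}, it follows that $|N_\delta\setminus\rho|<\mu$. So $N_\delta$ is bounded in $\delta$.

By Fodor's lemma there are $\varepsilon<\kappa$ and a stationary $S'\subseteq S^*$, lying above $\rho$ and $\varepsilon$, such that $N_\delta\subseteq\varepsilon$ for all $\delta\in S'$. Intersecting with a club, we may assume that $\zeta(\delta)<\delta'$ and $w_{\zeta(\delta)}\subseteq\delta'$ whenever $\delta<\delta'$ are in $S'$. Let $S=\{\zeta(\delta):\delta\in S'\}$.

Suppose that an edge with top pair $\alpha<\beta$ is included in $\bigcup_{\zeta\in I}w_\zeta$ for a finite $I\subseteq S$, but in no single $w_\zeta$, $\zeta\in I$. By closedness there are $\delta<\delta'$ in $S'$ with $\alpha\in w_{\zeta(\delta)}\setminus w^*$ and $\beta\in w_{\zeta(\delta')}\setminus w^*$. Then $\varepsilon<\delta<\alpha<\delta'$. But $\cY_0(\alpha,\beta)\neq\emptyset$, so $\alpha\in N_{\delta'}\subseteq\varepsilon$. This is a contradiction.
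\end{proof}

\subsection{Proof of Theorem \ref{main}}

With the convention $\cA(\cY,\omega+1)=\emptyset$, put
\[
\cA_0=\cA(\cY_0,n_0),\qquad\cA_1=\cA(\cY_1,n_1),\qquad\cA=\cA_0\cup\cA_1 .
\]
We force with $\QQ_{\lambda,\cA}$. By Lemma \ref{basic}, this forcing is c.c.c.\ and makes $2^{\aleph_0}=\lambda$.

If $n_0\le\omega$, then $\cA$ is $(\Dcl,n_0)$-dense by Lemma \ref{catchstat}. If $n_1\le\omega$, then $\cA$ is $(\Dbd,n_1)$-dense by Lemma \ref{catchall}. So by Lemma \ref{negative}, $C^s_m(\kappa)$ fails for $m\ge n_0$ and $C_m(\kappa)$ fails for $m\ge n_1$.

For the positive statements, let $\langle b_\alpha:\alpha<\kappa\rangle$ be a sequence of countable subsets of $\kappa$. Choose countable sets $w_\alpha\supseteq b_\alpha$ which are closed for $\cA$.

Suppose $m<n_0$. If $m$ is finite, Lemma \ref{key} gives a stationary set on which $\langle w_\alpha\rangle$ is $m$-free for $\cA$. If $m=\omega$, then $\cA$ is empty. In that case any stationary $\Delta$-subsystem will do, and Lemma \ref{key} provides one. Thus $\cA$ is $(\Dcl,m)$-free.

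Suppose $m<n_1$. The same argument, applied to $\cA_1$ alone, gives a stationary set $X$ on which $\langle w_\alpha\rangle$ is $m$-free for $\cA_1$. There is an unbounded $S\subseteq X$ on which it is also $\omega$-free for $\cA_0$. This follows from Lemma \ref{thin} if $n_0\le\omega$, and is trivial otherwise. Thus $\cA$ is $(\Dbd,m)$-free.

By Lemma \ref{positive}, $H^s_m(\kappa)$ holds for $m<n_0$ and $H_m(\kappa)$ holds for $m<n_1$. Lemma \ref{implications} now gives all the equivalences. \qed

\begin{corollary}
Each of the following is consistent, relative to ZFC, with $2^{\aleph_0}=\aleph_2$.
\begin{itemize}
\item[(a)] $H^s_m(\aleph_2)$ for all $m<\omega$, together with $\neg C(\aleph_2)$.
\item[(b)] $H^s_m(\aleph_2)$ for all $m<\omega$ and $H(\aleph_2)$, together with $\neg C^s(\aleph_2)$.
\item[(c)] $H^s_n(\aleph_2)+\neg C_{n+1}(\aleph_2)$, for any given $1\le n<\omega$.
\item[(d)] $H^s_n(\aleph_2)+H(\aleph_2)+\neg C^s_{n+1}(\aleph_2)$, for any given $1\le n<\omega$.
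\end{itemize}
\end{corollary}

\begin{proof}
Take $\kappa=\lambda=\aleph_2$, and let $(n_0,n_1)$ be $(\omega,\omega)$, $(\omega,\omega+1)$, $(n+1,n+1)$ and $(n+1,\omega+1)$ respectively.
\end{proof}

\begin{remark}
We have obtained the patterns with $n_0<n_1$ only at successors of uncountable regular cardinals. We do not know whether they occur at the other cardinals covered by Corollary \ref{allkappa}. Our models also do not decide whether $C^s(\kappa)$ implies $\hat C^s(\kappa)$, which is the remaining direction of the question in \cite{JSS}.
\end{remark}

\end{document}
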